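\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\ran}{ran}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hp}{H^{1/2}(\Sigma)}
\newcommand{\Hm}{H^{-1/2}(\Sigma)}
\newcommand{\p}{\partial}

\begin{document}

\title{A direct proof of the Morse--Maslov formula for manifold decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the spectral decomposition formula of Cox, Jones and Marzuola for a Schr\"odinger operator on a manifold cut by a hypersurface. Once boundary values are normed by the energy of their extensions, the intersections that define the Maslov index are detected by an explicit monotone family of compact operators, and the formula follows from the intermediate value theorem. The proof uses no spectral parameter, crossing forms or unique continuation. It applies to Lipschitz boundaries and bounded measurable coefficients, with no invertibility assumptions.
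\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be a Schr\"odinger operator on a compact manifold $M$, and let a hypersurface $\Sigma$ cut $M$ into two pieces. The \emph{Morse index} of $L$, which counts its negative eigenvalues, generally changes when the pieces are decoupled by boundary conditions on $\Sigma$. One would like to read off this change from data on $\Sigma$ alone.

In \cite{S65} Smale computed the Morse index of a Dirichlet problem by shrinking the domain. Deng and Jones brought the Maslov index to this problem in \cite{DJ11}, and their method was extended by Cox, Jones and Marzuola in \cite{CJM15}. In \cite{CJM17} the latter authors showed that the change under decoupling is the Maslov index of a path of boundary conditions $\beta(t)$ relative to the Cauchy data of $Lu=0$. This is Theorem \ref{main} below. Their proof introduces the Cauchy data $\mu(\lambda)$ of $Lu=\lambda u$ for all $\lambda$, and applies homotopy invariance to a rectangle in the $(\lambda,t)$ plane. It requires the smoothness of $\mu(\lambda)$, a unique continuation theorem, an energy estimate for the Fredholm property, and a computation of crossing forms.

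In \cite{LS18} Latushkin and Sukhtaiev obtained a formula of the same kind for general families of boundary conditions on Euclidean domains, assuming Lipschitz leading coefficients and using unique continuation. In \cite{BCM19} Berkolaiko, Cox and Marzuola reproved the nodal deficiency formula of \cite{CJM17} by following the eigenvalues of a monotone family of operators, but their argument does not address the Maslov index. When only finitely many constraints are changed, related index formulas are given in \cite{HWY20,V24}.

Here we evaluate the Maslov index from its definition, which counts the intersections of the Cauchy data with small rotations of $\beta(t)$. In the energy inner product, the boundary value problem rotated through an angle $\theta$ takes the form
\[
	u = D(t,\theta)Tu,
\]
where $T$ is a fixed compact operator and $D(t,\theta)$ is a combination of three orthogonal projections, with coefficients nondecreasing in $\theta$. This single equation gives the Fredholm property, and it makes the sum that defines the Maslov index telescope. Beyond the fact that the index is well defined, we need only the trace theorem, Rellich's theorem and the elementary theory of compact operators. Dispensing with unique continuation has a further benefit: that principle can fail for the rough coefficients that the theorem allows \cite{Mi73,Fi01}.

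Two of the ideas are borrowed. Counting the eigenvalues of a compact operator that exceed $1$ is the Birman--Schwinger principle \cite{B61,Sch61}. Counting crossings along a monotone family of boundary conditions is the method of Friedlander and Mazzeo \cite{F91,M91}, also used in \cite{BCM19}; rotated boundary conditions on metric graphs appear in \cite{BPS25}. What we add is the identity \eqref{key}, which lets these ideas act directly on the definition of the Maslov index.

\subsection*{Structure of the paper}
Section \ref{secResults} fixes the notation, recalls the definition of the Maslov index and states the theorem, which is proved in Section \ref{secProof}. Section \ref{secIndex}, which is not needed for the proof, treats the opposite endpoint convention and the Dirichlet-to-Neumann maps.

\section{Definitions and results}\label{secResults}
We work in the setting of \cite{CJM17}, with real-valued functions. The manifold $M$ is compact and orientable, with Lipschitz boundary. A Lipschitz hypersurface $\Sigma$, disjoint from $\p M$, is the common boundary of disjoint open sets $\Omega_1,\Omega_2$ with $M\setminus\Sigma=\Omega_1\cup\Omega_2$. These need not be connected. The components of $\p M$ are sorted into a Dirichlet part $\Sigma_D$ and a Neumann part $\Sigma_N$. We set $L=-\Delta_g+V$, where the uniformly positive metric $g$ and the potential $V$ are of class $L^\infty$.

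Define
\[
	X=\left\{u=(u_1,u_2)\in H^1(\Omega_1)\oplus H^1(\Omega_2) : u|_{\Sigma_D}=0\right\},
	\qquad
	\Phi(u,v)=\sum_{i=1}^2\int_{\Omega_i}\left[g(\nabla u_i,\nabla v_i)+Vu_iv_i\right].
\]
By the trace theorem \cite[Chapter 3]{M00}, $\gamma u=(u_1|_\Sigma,u_2|_\Sigma)$ is a bounded map of $X$ onto $\Hp\oplus\Hp$. We let
\[
	Y=\ker\gamma,\qquad X_t=\left\{u\in X : u_2|_\Sigma=t\,u_1|_\Sigma\right\},\quad 0\le t\le1.
\]

Let $L^G$ be the realization of $L$ on $M$, and let $L^D_i$ and $L^N_i$ be its realizations on $\Omega_i$ with Dirichlet and Neumann conditions on $\Sigma$. All of them carry the prescribed conditions on $\p M$. Thus $L_1^N\oplus L_2^D$, $L^G$ and $L_1^D\oplus L_2^D$ are the selfadjoint operators associated with $\Phi$ on $X_0$, $X_1$ and $Y$, respectively. We write $\Mor$ for the number of negative eigenvalues of an operator, or the largest dimension of a subspace on which a form is negative definite. By the min-max principle,
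\begin{equation}\label{ends}
	\Mor(\Phi|_{X_0})=\Mor(L_1^N)+\Mor(L_2^D),\qquad \Mor(\Phi|_{X_1})=\Mor(L^G).
\end{equation}

A function $u\in X$ solves $Lu_i=0$ weakly on each $\Omega_i$, with the Neumann condition on $\Sigma_N$, exactly when it belongs to
\[
	S=\{u\in X : \Phi(u,v)=0\text{ for all }v\in Y\}.
\]
Its outward normal derivatives $\p_{\nu_i}u_i\in\Hm$ are then defined by Green's formula
\begin{equation}\label{Green}
	\Phi(u,v)=(\p_{\nu_1}u_1)(v_1|_\Sigma)+(\p_{\nu_2}u_2)(v_2|_\Sigma),\qquad v\in X.
\end{equation}
Give $\cH=\Hp\oplus\Hm$ the symplectic form $\omega((f,\phi),(f',\phi'))=\phi'(f)-\phi(f')$, and give $\cH_\boxplus=\cH\oplus\cH$ the form $\omega_\boxplus=\omega\oplus(-\omega)$. The Cauchy data and the boundary conditions are the subspaces
\begin{align*}
	\mu&=\left\{\left(u_1|_\Sigma,\ \p_{\nu_1}u_1,\ u_2|_\Sigma,\ -\p_{\nu_2}u_2\right) : u\in S\right\},\\
	\beta(t)&=\left\{(f,t\phi,tf,\phi) : f\in\Hp,\ \phi\in\Hm\right\}
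\end{align*}
of $\cH_\boxplus$. In \cite{CJM17} the space $\mu$ is denoted $\mu(0)$.

We next recall the Maslov index, following \cite{BF98} and \cite[Definition 3.2]{F04}. Suppose $\mu$ is Lagrangian and $\beta(t)$ is a continuous path of Lagrangian subspaces, each forming a Fredholm pair with $\mu$. The last condition means that $\mu\cap\beta(t)$ has finite dimension and $\mu+\beta(t)$ is closed with finite codimension. Choose an equivalent inner product on $\cH_\boxplus$ for which $\omega_\boxplus(z,z')=\langle Jz,z'\rangle$ with $J^2=-I$, and regard $J$ as multiplication by $i$. Let $R_\ell$ denote the orthogonal reflection that fixes $\ell$. The Souriau map $W(t)=-R_\mu R_{\beta(t)}$ is unitary, and $-e^{2i\theta}$ is an eigenvalue of it with multiplicity
\[
	d(t,\theta)=\dim\left(\mu\cap e^{\theta J}\beta(t)\right).
\]
(For $\ell=e^{\theta J}\beta(t)$ we have $R_\ell=R_{\beta(t)}e^{-2\theta J}$, so the eigenspace is $\ker(R_\mu-R_\ell)=(\mu\cap\ell)\oplus J(\mu\cap\ell)$.)

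There are a partition $0=t_0<\dots<t_r=1$ and angles $\epsilon_j\in(0,\pi/4)$ with the following property. For $t\in[t_{j-1},t_j]$, the spectrum of $W(t)$ in the arc $\{-e^{2i\theta}:|\theta|\le\epsilon_j\}$ consists of finitely many eigenvalues of finite multiplicity, none at an end of the arc. Then
\begin{equation}\label{Masdef}
	\Mas(\beta(t);\mu)=-\sum_{j=1}^r\left[k_j(t_j)-k_j(t_{j-1})\right],\qquad\text{where}\quad
	k_j(t)=\sum_{0\le\theta\le\epsilon_j}d(t,\theta).
\end{equation}
This number does not depend on the partition and angles \cite[Proposition 3.3]{F04}, nor on the inner product \cite[Section 3.1]{BZ13}. The sum over $j$ is the index of $\mu$ relative to $\beta(t)$. Taking its negative is the convention used in the proof of \cite[Theorem 1]{CJM17}. The other way of counting intersections at $t=0,1$ is covered by Corollary \ref{other}.

\begin{theorem}[Cox--Jones--Marzuola \cite{CJM17}]\label{main}
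The subspaces $\mu$ and $\beta(t)$ are Lagrangian and form a Fredholm pair, the path $\beta(t)$ is continuous, and
\[
	\Mor(L^G)=\Mor(L_1^N)+\Mor(L_2^D)+\Mas(\beta(t);\mu).
\]
\end{theorem}

\section{Proof of the main theorem}\label{secProof}
We first realize the boundary data inside $X$. We then rewrite the rotated boundary value problem as a compact eigenvalue problem, and finally count its eigenvalues.

Fix $c>\|V\|_{L^\infty}$ and equip $X$ with the equivalent inner product
\[
	\langle u,v\rangle=\Phi(u,v)+c\,(u,v)_{L^2}.
\]
Define $T$ on $X$ by $\langle Tu,v\rangle=c\,(u,v)_{L^2}$. It is selfadjoint and nonnegative, and it is compact by Rellich's theorem. With $A=I-T$ we have $\Phi(u,v)=\langle Au,v\rangle$.

Let $E=Y^\perp$, $B_t=E\cap X_t$ and $B_t'=X_t^\perp$, so that
\[
	X=Y\oplus B_t\oplus B_t',\qquad E=B_t\oplus B'_t,\qquad X_t=Y\oplus B_t,\qquad S=\{u : Au\in E\}.
\]
Denote the orthogonal projections onto $Y$, $E$, $B_t$, $B_t'$ by $Q$, $\Pi$, $P_t$, $P_t'$. The map $\gamma|_E$ is an isomorphism onto $\Hp\oplus\Hp$. We may therefore identify $\cH_\boxplus$ with $E\oplus E$ by sending $(f_1,\phi_1,f_2,\phi_2)$ to the pair $(x,y)$ determined by
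\begin{equation}\label{coords}
	\gamma x=(f_1,f_2),\qquad \langle y,v\rangle=\phi_1(v_1|_\Sigma)-\phi_2(v_2|_\Sigma)\quad\text{for all }v\in X.
\end{equation}
Then $\omega_\boxplus((x,y),(x',y'))=\langle x,y'\rangle-\langle y,x'\rangle$. We compute the Maslov index in the inner product of $E\oplus E$, for which $J(x,y)=(-y,x)$.

\begin{lemma}\label{Lagrangian}
Under this identification,
\[
	\beta(t)=\{(x,y) : x\in B_t,\ y\in B_t'\},\qquad \mu=\{(\Pi u,Au) : u\in S\}.
\]
Both subspaces are Lagrangian, and $P_t$, $P'_t$ and $\beta(t)$ are norm continuous in $t$.
\end{lemma}

\begin{proof}
The equations of $\beta(t)$ are $f_2=tf_1$ and $\phi_1=t\phi_2$. By \eqref{coords} they say that $x\in B_t$ and $y\perp B_t$. Hence $J\beta(t)=\beta(t)^\perp$, and $\beta(t)$ is Lagrangian. The operator $G_tf=(\gamma|_E)^{-1}(f,tf)$ is bounded below, is affine in $t$ and has range $B_t$. Therefore $P_t=G_t(G_t^*G_t)^{-1}G_t^*$ and $P_t'=\Pi-P_t$ are continuous, and so is $\beta(t)$.

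The formula for $\mu$ follows from \eqref{Green} and \eqref{coords}. It shows that a pair $(x,y)\in E\oplus E$ lies in $\mu$ exactly when $y=A(x+w)$ for some $w\in Y$, that is, when $y-Ax\in AY$. Now $AY$ is closed, since $A|_Y$ is a compact perturbation of an isometry, and $(AY)^\perp=S$. So $(x,y)\in\mu$ if and only if
\[
	0=\langle y-Ax,v\rangle=\omega_\boxplus\big((\Pi v,Av),(x,y)\big)\quad\text{for all }v\in S.
\]
Thus $\mu$ is its own symplectic annihilator.
\end{proof}

For $0\le\theta<\pi/4$ put $s=\tan\theta$ and
\[
	D(t,\theta)=Q+\frac1{1-s}\,P_t+\frac s{1+s}\,P_t'.
\]
This operator is nonnegative, norm continuous in $(t,\theta)$ and nondecreasing in $\theta$, and $D(t,0)$ is the orthogonal projection onto $X_t$. Substituting $T=I-A$ gives
\begin{equation}\label{key}
	u-D(t,\theta)Tu=QAu+\frac1{1-s}\,P_t(Au-su)+\frac1{1+s}\,P_t'(u+sAu).
\end{equation}
Let $Z=Y\cap\ker A$ be the space of solutions with zero Cauchy data. It has finite dimension, and we do not assume that it is trivial.

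\begin{lemma}\label{intersection}
We have $\dim\ker(I-D(t,\theta)T)=d(t,\theta)+\dim Z$. Moreover, $\mu$ and $\beta(t)$ form a Fredholm pair.
\end{lemma}

\begin{proof}
The three terms on the right of \eqref{key} are mutually orthogonal. The first vanishes exactly when $u\in S$. Since $e^{-\theta J}(x,y)=\cos\theta\,(x+sy,\,y-sx)$, the other two then vanish exactly when $e^{-\theta J}(\Pi u,Au)\in\beta(t)$. So $u\mapsto(\Pi u,Au)$ maps $\ker(I-D(t,\theta)T)$ onto $\mu\cap e^{\theta J}\beta(t)$, with kernel $Z$.

In particular $\mu\cap\beta(t)$ has finite dimension, because $T$ is compact. The bounded map $F(x,y)=P_t'x+P_ty$ from $E\oplus E$ to $E$ has kernel $\beta(t)$, and \eqref{key} at $\theta=0$ shows that $F(\mu)=E\cap\ran(I-D(t,0)T)$. Hence
\[
	\mu+\beta(t)=F^{-1}\big(\ran(I-D(t,0)T)\big),
\]
which is closed and of finite codimension by the Fredholm alternative.
\end{proof}

We now pass to the compact, nonnegative operator
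\[
	C(t,\theta)=T^{1/2}D(t,\theta)T^{1/2},
\]
which has the same nonzero eigenvalues as $D(t,\theta)T$, with the same multiplicities. Both $T$ and $D(t,\theta)$ act as the identity on $Z$. So $C(t,\theta)$ does too, and it preserves $Z^\perp$. Let
\[
	\kappa_1(t,\theta)\ge\kappa_2(t,\theta)\ge\dots\ge0
\]
be its min-max eigenvalues on $Z^\perp$. Each $\kappa_m$ is continuous in $(t,\theta)$ and nondecreasing in $\theta$, and Lemma \ref{intersection} gives
\begin{equation}\label{dcount}
	d(t,\theta)=\#\{m : \kappa_m(t,\theta)=1\}.
\end{equation}
Define the finite number $n(t,\theta)=\#\{m : \kappa_m(t,\theta)>1\}$.

\begin{prop}\label{count}
For $t\in[t_{j-1},t_j]$ we have $k_j(t)=n(t,\epsilon_j)-\Mor(\Phi|_{X_t})$.
\end{prop}

\begin{proof}
By \eqref{dcount}, $k_j(t)$ counts the pairs $(m,\theta)$ with $0\le\theta\le\epsilon_j$ and $\kappa_m(t,\theta)=1$. By the choice of $\epsilon_j$ there are finitely many such pairs, and none has $\theta=\epsilon_j$. A monotone function that takes a value twice takes it on an interval, so each $m$ occurs at most once. By the intermediate value theorem, $m$ occurs exactly when $\kappa_m(t,0)\le1<\kappa_m(t,\epsilon_j)$. Thus $k_j(t)=n(t,\epsilon_j)-n(t,0)$.

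Since $D=D(t,0)$ is the projection onto $X_t$, the nonzero eigenvalues of $C(t,0)=(DT^{1/2})^*(DT^{1/2})$ are those of $DTD$. On $X_t$ we have $\Phi(u,u)=\langle(I-DTD)u,u\rangle$, and so $n(t,0)=\Mor(\Phi|_{X_t})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{Lagrangian} and \ref{intersection} show that the Maslov index is defined. On $[t_{j-1},t_j]$ we have $d(t,\epsilon_j)=0$, so none of the continuous functions $t\mapsto\kappa_m(t,\epsilon_j)$ takes the value $1$. Hence $n(t,\epsilon_j)$ is constant on this interval. By \eqref{Masdef} and Proposition \ref{count},
\[
	\Mas(\beta(t);\mu)=\sum_{j=1}^r\left[\Mor(\Phi|_{X_{t_j}})-\Mor(\Phi|_{X_{t_{j-1}}})\right]=\Mor(\Phi|_{X_1})-\Mor(\Phi|_{X_0}),
\]
and \eqref{ends} completes the proof.
\end{proof}

\section{The Maslov index of $\beta(t)$}\label{secIndex}
If the definition in \cite{F04} is applied with the roles of $\mu$ and $\beta(t)$ exchanged, then $W(t)$ is replaced by its inverse. The result is
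\[
	\Mas^+(\beta(t);\mu)=\sum_{j=1}^r\left[k^-_j(t_j)-k^-_j(t_{j-1})\right],\qquad\text{where}\quad
	k_j^-(t)=\sum_{-\epsilon_j\le\theta\le0}d(t,\theta).
\]
The two indices agree when $\mu$ is transverse to $\beta(0)$ and $\beta(1)$. In general, changing the convention replaces $\Mor$ by $\Mor_0=\Mor+\dim\ker$.

\begin{cor}\label{other}
Under the hypotheses of Theorem \ref{main},
\[
	\Mor_0(L^G)=\Mor_0(L_1^N)+\Mor_0(L_2^D)+\Mas^+(\beta(t);\mu).
\]
\end{cor}

\begin{proof}
The number $k_j(t)+k_j^-(t)-d(t,0)$ is the rank of the spectral projection of $W(t)$ for the $j$th arc, so it is constant on $[t_{j-1},t_j]$. Hence $\Mas^+=\Mas+d(1,0)-d(0,0)$. The kernel of $I-D(t,0)T$ is the null space of $\Phi|_{X_t}$, so Lemma \ref{intersection} gives
\[
	d(1,0)-d(0,0)=\dim\ker L^G-\dim\ker(L_1^N\oplus L_2^D).
\]
Now apply Theorem \ref{main}.
\end{proof}

The distinction is necessary. Take $L=-(d/dx)^2-\pi^2/16$ on $[0,2]$, with $\Sigma=\{1\}$, a Dirichlet condition at $0$ and a Neumann condition at $2$. Then $L_1^N$ and $L_2^D$ are positive, while the lowest eigenvalue of $L^G$ is $0$. Thus $\Mas=0$ and $\Mas^+=1$.

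Finally, suppose $0\notin\sigma(L_1^D)\cup\sigma(L_2^D)$. Then $QA|_Y$ is invertible, so $X$ is the $\Phi$-orthogonal direct sum of $Y$ and $S$. In particular the Dirichlet-to-Neumann maps $\Lambda_i\colon u_i|_\Sigma\mapsto\p_{\nu_i}u_i$ are defined on $\Hp$. We regard them as quadratic forms on this space.

\begin{cor}
If $0\notin\sigma(L_1^D)\cup\sigma(L_2^D)$, then
\[
	\Mas(\beta(t);\mu)=\Mor(\Lambda_1+\Lambda_2)-\Mor(\Lambda_1),\qquad
	\Mas^+(\beta(t);\mu)=\Mor_0(\Lambda_1+\Lambda_2)-\Mor_0(\Lambda_1).
\]
\end{cor}

\begin{proof}
The space $X_t$ is the $\Phi$-orthogonal direct sum of $Y$ and $S\cap X_t$. If $u\in S$ and $\gamma u=(f,tf)$, then \eqref{Green} gives $\Phi(u,u)=\big((\Lambda_1+t^2\Lambda_2)f\big)(f)$. Hence
\[
	\Mor(\Phi|_{X_t})=\Mor(\Phi|_Y)+\Mor(\Lambda_1+t^2\Lambda_2),
\]
and likewise for $\Mor_0$. Subtract the case $t=0$ from the case $t=1$, and use Theorem \ref{main} and Corollary \ref{other}.
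\end{proof}

The second formula is Theorem 2 of \cite{CJM17}, in whose proof the endpoints are counted as in $\Mas^+$.

\end{document}
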